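\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathscr{H}om}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\oba}{\overline{\mathfrak{a}}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\bm}{\mathfrak{m}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cO}{\mathcal{O}}

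\begin{document}

\title{A short proof of $F$-adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 13A35}
\keywords{$F$-pure, center of $F$-purity, test ideal, Cartier algebra, different}

\begin{abstract}
We give a short proof of Schwede's $F$-adjunction theorem, including the restriction theorem for test ideals along a center of any codimension. The adjoint test ideal is constructed on the whole scheme by an explicit formula, whose proof rests on generic freeness and Nakayama's lemma. Its minimality then shows, with no estimates, that it is enough to use sufficiently divisible powers of Frobenius. Apart from basic commutative algebra, the only result we quote is duality for a finite morphism.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $W$ is a center of log canonicity of a pair $(X,\Delta)$. Adjunction seeks a boundary $\Delta_W$ such that $K_W+\Delta_W$ is the restriction of $K_X+\Delta$ and such that $(W,\Delta_W)$ reflects the singularities of $(X,\Delta)$ along $W$; see \cite[Chapter 16]{K92} and \cite{Kaw98}. In characteristic $p>0$, Schwede \cite{Sch09} found such a boundary on normal centers of sharp $F$-purity.

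His construction runs as follows. Locally, $\Delta$ comes from a map $\phi:F^e_*\cO_X\to\cO_X$. Because $W$ is a center, $\phi$ descends to $W$, and there it determines a divisor $\Delta_W$. The purpose of this paper is to give a simpler proof of the resulting theorem.

\begin{mainthm}[Schwede \cite{Sch09}]
Let $X$ be a normal integral separated scheme, essentially of finite type\footnote{As in \cite{Sch09}, this hypothesis is not needed for $F$-finite local rings or on small affine charts; see Remark \ref{RemLocal}.} over an $F$-finite field of characteristic $p>0$. Let $\Delta\geq0$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier of index prime to $p$. Consider a closed subscheme $W\subseteq X$, and assume that
\begin{itemize}
\item[(a)] $W$ is normal and integral, with generic point $\eta$;
\item[(b)] $(X,\Delta)$ is sharply $F$-pure at $\eta$;
\item[(c)] $W$ is a center of sharp $F$-purity of $(X,\Delta)$.
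\end{itemize}
Then $W$ carries a canonical effective $\bQ$-divisor $\Delta_W$ for which the statements below hold. In them, $t>0$ is any real number and $\ba\subseteq\cO_X$ is any ideal with $\oba:=\ba\cO_W\neq0$.
\begin{itemize}
\item[(i)] $K_W+\Delta_W\sim_{\bQ}(K_X+\Delta)|_W$.
\item[(ii)] Whenever $(p^e-1)(K_X+\Delta)$ is Cartier, $(p^e-1)\Delta_W$ is integral and $(p^e-1)(K_W+\Delta_W)$ is Cartier.
\item[(iii)] $(W,\Delta_W,\oba^t)$ is sharply $F$-pure exactly when $(X,\Delta,\ba^t)$ is so in a neighborhood of $W$.
\item[(iv)] $(W,\Delta_W)$ is strongly $F$-regular exactly when $W$ is a minimal center of sharp $F$-purity of $(X,\Delta)$.
\item[(v)] An integral closed subscheme $Z\subsetneq W$ is a center of sharp $F$-purity of $(W,\Delta_W)$ exactly when it is one of $(X,\Delta)$.
\item[(vi)] The adjoint test ideal $\tau_b(X,\nsubseteq W;\Delta,\ba^t)$ of Definition \ref{DefAdjoint} exists, and
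\[
\tau_b(X,\nsubseteq W;\Delta,\ba^t)\,\cO_W=\tau_b(W;\Delta_W,\oba^t).
\]
\end{itemize}
\end{mainthm}

We keep Schwede's divisor, and we use it to compare $X$ with $W$ in the same way that he does. The technical work in \cite{Sch09} lies mostly in two other steps, both needed for (vi), and these are the steps we replace.

The first step is the existence of the adjoint test ideal, which is by definition the smallest compatible ideal not vanishing on $W$. The proof in \cite[Section 6]{Sch09} inverts an element to remove the centers not containing $W$, uses strong $F$-regularity of minimal centers, lifts and patches splittings, and then constructs a test element in the manner of Hochster and Huneke \cite{HH90}. It therefore depends on the ordinary theory of test elements and on the finiteness of the set of centers. Smolkin's version for Cartier algebras \cite[Appendix A]{Smo20} follows that proof. We show directly, in Theorem \ref{ThmSmallest}, that the ideal is
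\[
\bc^3+\sC_+(\bc^3),\qquad\text{where }\bc=I_S\cap\sC_+(\cO_X).
\]
Here $\sC_+(J)$ is the sum of the images of $J$ under the relevant maps, and $I_S$ is the ideal of functions vanishing on every center that does not contain $W$. The ordinary test ideal is a special case of this theorem and is not used in its proof.

The second step is needed because maps on $X$ and on $W$ correspond only for suitably divisible $e$, whereas $\tau_b(W;\Delta_W,\oba^t)$ is defined using every $e$. In \cite[Lemmas 4.6 and 4.7, Proposition 4.8]{Sch09} this is handled by tight closure, together with estimates comparing ordinary and Frobenius powers of $\ba$. The proof in \cite[Section 4]{Sch11} avoids tight closure but keeps the estimates, and Ajit's statement for Cartier algebras on normal domains \cite[Section 3]{Aji26} is deduced from \cite{Sch11}. Proposition \ref{PropVeronese} obtains the comparison in a few lines from minimality alone. It also shows that the adjoint test ideal is independent of the choice of $e$, which is stated without proof in \cite[Remark 6.3]{Sch09}.

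Sections \ref{SecPrelim} and \ref{SecDivisors} contain standard material, with proofs. The two steps above occupy Section \ref{SecCenters}, and the Main Theorem is proved in Section \ref{SecAdjunction}. The ideas borrowed in Section \ref{SecCenters} are credited in Remark \ref{RemCredit}.

\section{Preliminaries and notation}
\label{SecPrelim}

All rings and schemes are noetherian and $F$-finite of characteristic $p>0$, and all ideal sheaves are coherent. We write $(\cO_y,\bm_y)$ for the local ring at a point $y$ when the scheme is understood.

A \emph{map of degree $d$} on a ring $R$ is an element of $\Hom_R(F^d_*R,R)$. We view it as an additive map $\psi:R\to R$ satisfying
\[
\psi(f^{p^d}g)=f\psi(g).
\]
Such maps take ideals to ideals and extend uniquely to localizations, and degrees add under composition. We write $\psi\cdot f$ for the map $g\mapsto\psi(fg)$. For a field $K$ we have:
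\begin{equation}
\label{EqField}
\begin{gathered}
\text{a nonzero map $\psi$ of degree $d$ on $K$ is surjective, and}\\
\text{every map of degree $d$ on $K$ is $\psi\cdot f$ for a unique $f\in K$.}
\end{gathered}
\end{equation}
Indeed, $\psi$ is a nonzero linear form on the finite dimensional vector space $F^d_*K$, and $f\mapsto\psi\cdot f$ is a linear injection of this space into its dual.

\begin{definition}\cite{Sch11}, \cite{Bli13}
A \emph{Cartier algebra} $\sC$ on a scheme $Y$ is a family of coherent subsheaves $\sC_d\subseteq\sHom(F^d_*\cO_Y,\cO_Y)$, $d\geq0$, closed under composition and with $\sC_0=\cO_Y$. For $e>0$, the Cartier algebra $\sC^{(e)}$ agrees with $\sC$ in degrees divisible by $e$ and is zero in other degrees.

For an ideal $J$ of $\cO_Y$ or of a local ring $\cO_y$, let $\sC_d(J)$ be the ideal locally generated by the $\psi(g)$ with $\psi\in\sC_d$ and $g\in J$. Set $\sC_+(J)=\sum_{d>0}\sC_d(J)$. These ideals commute with localization. We say that
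\begin{itemize}
\item $J$ is \emph{$\sC$-compatible} if $\sC_+(J)\subseteq J$;
\item a point $y$ is a \emph{center} if $\sC_+(\bm_y)\subseteq\bm_y$;
\item a point $y$ is \emph{$F$-pure} if $\sC_+(\cO_y)=\cO_y$.
\end{itemize}
\end{definition}

The $F$-pure points form an open set, the complement of $V(\sC_+(\cO_Y))$. On an affine chart $\Spec R$, a prime $P$ is a center if and only if it is compatible, since $P$ is the contraction of $PR_P$. The closure of a center is also called a center.

\begin{definition}\cite[Definitions 2.7 and 2.15]{Sch09}, \cite[Definition 3.16]{Sch11}
\label{DefTriple}
Suppose that $Y$ is normal and integral, $\Delta\geq0$ is a $\bQ$-divisor, $\ba\neq0$ is an ideal and $t>0$. Put
\[
\sC^{\Delta}_d=\sHom\bigl(F^d_*\cO_Y(\lceil(p^d-1)\Delta\rceil),\cO_Y\bigr),
\qquad
\sC^{\Delta,\ba^t}_d=\sC^{\Delta}_d\cdot\ba^{\lceil t(p^d-1)\rceil}.
\]
These are Cartier algebras by Corollary \ref{CorGenerator} below. The triple $(Y,\Delta,\ba^t)$ is \emph{sharply $F$-pure} at $y$ if $y$ is $F$-pure for $\sC^{\Delta,\ba^t}$. The \emph{centers of sharp $F$-purity} of $(Y,\Delta)$ are the centers of $\sC^\Delta$. The pair is \emph{strongly $F$-regular} if $\sC^\Delta_+(c\cO_y)=\cO_y$ for all $y$ and all nonzero $c\in\cO_y$. The \emph{big test ideal} $\tau_b(Y;\Delta,\ba^t)$ is the smallest nonzero $\sC^{\Delta,\ba^t}$-compatible ideal.
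\end{definition}

The definitions of sharp $F$-purity and strong $F$-regularity in \cite{Sch09} ask for a single map at each closed point. This is equivalent, because the conditions localize and a sum of proper ideals in a local ring is proper. We do not assume that $\tau_b$ exists; this is part of Theorem \ref{ThmSmallest}. Its agreement with the tight closure definition is checked in Remark \ref{RemTight}.

\begin{lemma}
\label{LemBasic}
Let $\sC$ be a Cartier algebra.
\begin{itemize}
\item[(1)] Every minimal prime of a compatible ideal $J$ is a center.
\item[(2)] For an ideal $I\subseteq\cO_y$ and $e>0$, we have $\sC_+(I)=\cO_y$ if and only if $\sC^{(e)}_+(I)=\cO_y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Work on an affine chart. A minimal prime is associated, so it has the form $P=(J:s)$. If $g\in P$ and $\psi\in\sC_d$, then $s\psi(g)=\psi(s^{p^d}g)\in\psi(J)\subseteq J$. Hence $\psi(g)\in P$.

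(2) If $\sC_+(I)=\cO_y$, then $\psi(I)=\cO_y$ for a single $\psi$ of positive degree, and so $\psi^e(I)=\cO_y$. The converse is clear.
\end{proof}

\section{The divisor of a map}
\label{SecDivisors}

In this section $Y$ is a normal integral separated scheme, essentially of finite type over an $F$-finite field, with function field $K$ and canonical sheaf $\omega_Y=\cO_Y(K_Y)$. Duality for the finite morphism $F^d$ gives an isomorphism of $F^d_*\cO_Y$-modules
\begin{equation}
\label{EqDuality}
\sHom(F^d_*\cO_Y,\omega_Y)\cong F^d_*\omega_Y;
\end{equation}
see \cite{Har66}. Its use to attach divisors to maps goes back to \cite{MR85}; compare \cite{HW02}, \cite[Section 3]{Sch09} and \cite[Section 4]{BS13}. We work with maps on $K$, so that nothing will have to be glued.

\begin{lemma}
\label{LemDivisor}
Suppose that $\psi$ is a nonzero map of degree $d$ on $K$. The largest $\cO_Y$-submodule of $K$ that $\psi$ sends into $\cO_Y$ is $\cO_Y(D_\psi)$, for a unique Weil divisor $D_\psi\sim(1-p^d)K_Y$. If $\theta$ is a nonzero map of degree $d'$ on $K$ and $f\in K^\times$, then
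\[
D_{\psi\circ\theta}=p^{d'}D_\psi+D_\theta
\qquad\text{and}\qquad
D_{\psi\cdot f}=D_\psi+\Div f.
\]
\end{lemma}

\begin{proof}
The submodule in question is the sheaf $N$ of those $g$ for which $\psi\cdot g$ preserves $\cO_Y$. By \eqref{EqField}, $F^d_*N\cong\sHom(F^d_*\cO_Y,\cO_Y)$. Where $\omega_Y$ is invertible, \eqref{EqDuality} and the projection formula identify this with $(F^d_*\omega_Y)\otimes\omega_Y^{-1}\cong F^d_*(\omega_Y^{1-p^d})$. Since $Y$ is normal, membership in $\cO_Y$, and hence in $N$, is tested in codimension one. Thus $N\cong\cO_Y((1-p^d)K_Y)$, which gives $D_\psi$.

Let $V$ be the local ring at a point of codimension one, and let $h$ be an equation for $D_\psi$ there. For $g\in K$, the set $\theta(gV)$ is a $V$-module, so
\[
\psi(\theta(gV))\subseteq V
\iff\theta(gV)\subseteq h^{-1}V
\iff\theta(h^{p^{d'}}gV)\subseteq V.
\]
This is the first formula. The second is the case in which $\theta$ is multiplication by $f$.
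\end{proof}

\begin{corollary}
\label{CorGenerator}
The families in Definition \ref{DefTriple} are closed under composition. If $\phi$ has degree $e$ and $D_\phi=(p^e-1)\Delta$ near $y$, then $(\sC^\Delta_{ne})_y=\phi^n\cdot\cO_y$ for all $n\geq0$.
\end{corollary}

\begin{proof}
A nonzero $\psi$ of degree $d$ lies in $(\sC^\Delta_d)_y$ exactly when $D_\psi\geq(p^d-1)\Delta$ near $y$. The first claim now follows from Lemma \ref{LemDivisor} and the identities
\[
p^{d'}(p^d-1)+(p^{d'}-1)=p^{d+d'}-1,
\qquad
(\psi\cdot a)\circ(\theta\cdot b)=(\psi\circ\theta)\cdot(a^{p^{d'}}b).
\]
For the second, every nonzero map of degree $ne$ is some $\phi^n\cdot f$. Near $y$ its divisor is $(p^{ne}-1)\Delta+\Div f$, which is at least $(p^{ne}-1)\Delta$ exactly when $f\in\cO_y$.
\end{proof}

\section{Centers and smallest compatible ideals}
\label{SecCenters}

In this section $\sC$ is an arbitrary Cartier algebra on a scheme $Y$. We say that an ideal $J$ is \emph{trivial at $\eta$} if $J_\eta=\cO_\eta$. Our goal is to find the smallest compatible ideal with this property. The following lemma will control its support.

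\begin{lemma}
\label{LemClosure}
Suppose that $S$ is a set of centers and that $\xi$ is the generic point of an irreducible component of $\overline S$. If $\xi$ is $F$-pure, then $\xi\in S$.
\end{lemma}

\begin{proof}
We may replace $Y$ by any open neighborhood of $\xi$, so assume that $Y=\Spec R$ and that $\overline S$ is irreducible. The prime $Q$ corresponding to $\xi$ is then the intersection of the primes in $S$, and so it is compatible. As $\xi$ is $F$-pure, some $\psi\in\sC_d$ with $d>0$ induces a nonzero map $\overline\psi$ on the domain $A=R/Q$.

After inverting an element of $R\setminus Q$, the finite $A$-module $F^d_*A$ is free, say with basis $b_1,\dots,b_r$. By \eqref{EqField} the dual basis has the form $\overline\psi\cdot a_1,\dots,\overline\psi\cdot a_r$ with the $a_i$ in the fraction field of $A$. After inverting one more element, they lie in $A$. Thus
\[
g=\sum_{i=1}^r\overline\psi(a_ig)^{p^d}\,b_i\qquad\text{for all }g\in A.
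\]
Our neighborhood of $\xi$ still contains a point of $S$. Its prime $P\subseteq A$ satisfies $\overline\psi(P)\subseteq P$, so the displayed identity gives $P\subseteq P^2$. By Nakayama's lemma $PA_P=0$. Hence $P=0$, and the point is $\xi$.
\end{proof}

\begin{theorem}
\label{ThmSmallest}
Suppose that $\eta\in Y$ is $F$-pure. Let $S$ be the set of centers whose closure does not contain $\eta$, let $I_S$ be the radical ideal defining $\overline S$, and set $\bc=I_S\cap\sC_+(\cO_Y)$. Then
\[
\tau_\eta(\sC):=\bc^3+\sC_+(\bc^3)
\]
is the smallest compatible ideal that is trivial at $\eta$. Its formation commutes with restriction to open neighborhoods of $\eta$.
\end{theorem}

\begin{proof}
If a component of $\overline S$ contained $\eta$, its generic point would be $F$-pure by openness. That point would lie in $S$ by Lemma \ref{LemClosure}, contrary to the definition of $S$. So $\eta\notin\overline S$, and $\bc$ is trivial at $\eta$. Hence $\tau_\eta(\sC)$ is trivial at $\eta$. It is compatible because $\sC$ is closed under composition.

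Now let $J$ be any compatible ideal that is trivial at $\eta$. By Lemma \ref{LemBasic}(1), the generic points of $V(J)$ lie in $S$. Therefore $\bc^m\subseteq J$ for some $m$. If $m\geq4$, then $2m-4\geq m$, and the rule $f\psi(g)=\psi(f^{p^d}g)$ gives
\[
\bc^{m-1}\subseteq\bc^{m-2}\,\sC_+(\cO_Y)\subseteq\sC_+(\bc^{2m-4})\subseteq\sC_+(J)\subseteq J.
\]
By descending induction $\bc^3\subseteq J$, and so $\tau_\eta(\sC)\subseteq J$. The last assertion is clear from the formula.
\end{proof}

By \eqref{EqField}, the generic point of $Y$ is $F$-pure for the algebras of Definition \ref{DefTriple}. So the theorem shows in particular that big test ideals exist. Next we compare $\sC$ with $\sC^{(e)}$.

\begin{proposition}
\label{PropVeronese}
Suppose that $\eta$ is $F$-pure and that $\sC_d(\cO_\eta)=\cO_\eta$ for every $d$ with $\sC_d\neq0$. Then $\tau_\eta(\sC^{(e)})=\tau_\eta(\sC)$ for all $e>0$.
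\end{proposition}

The second hypothesis is automatic, by \eqref{EqField}, if $Y$ is integral with generic point $\eta$.

\begin{proof}
The ideal $J=\tau_\eta(\sC^{(e)})$ is defined by Lemma \ref{LemBasic}(2), and $J\subseteq\tau_\eta(\sC)$ by minimality. It remains to show that $\sC_d(J)\subseteq J$ whenever $\sC_d\neq0$. Consider
\[
J'=\sum_{\substack{d'\geq0\\ e\,\mid\,d+d'}}\sC_{d'}(J).
\]
This ideal is $\sC^{(e)}$-compatible. It is trivial at $\eta$, because it contains the result of applying $\sC_d$ to $J$ a total of $e-1$ times. Hence $J\subseteq J'$ by minimality, and
\[
\sC_d(J)\subseteq\sC_d(J')\subseteq\sum_{n\geq0}\sC_{ne}(J)=J.\qedhere
\]
\end{proof}

\begin{remark}
\label{RemCredit}
Passing to the closure of a family of centers, as in Lemma \ref{LemClosure}, is the idea of \cite[Theorem 5.8]{Sch09}; see also \cite{KM09}. Schwede concludes using the strongly $F$-regular locus. We use instead an expansion in a basis of $F^d_*A$, a device familiar from \cite{BMS08}. The plan of bounding first the support of a compatible ideal, and then the ideal itself, appears for Cartier modules in \cite{BB11}; compare \cite{Bli13}. The descent to $\bc^3$ is an ideal-theoretic form of the exponent-lowering argument of Hochster and Huneke; see \cite[Section 6]{HH90} and \cite[Proposition 6.14]{Sch09}. We do not know an earlier source for the proof of Proposition \ref{PropVeronese}.
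\end{remark}

\section{$F$-adjunction}
\label{SecAdjunction}

We now adopt the hypotheses of the Main Theorem. Call $e>0$ \emph{admissible} if $(p^e-1)(K_X+\Delta)$ is Cartier. Such an $e$ exists because the index is prime to $p$, and its multiples are again admissible.

\begin{proposition}
\label{PropDifferent}
There is a canonical effective $\bQ$-divisor $\Delta_W$ on $W$ with the following properties for every admissible $e$.
\begin{itemize}
\item[(1)] $(p^e-1)\Delta_W$ is integral and $(p^e-1)(K_W+\Delta_W)\sim\bigl((p^e-1)(K_X+\Delta)\bigr)|_W$.
\item[(2)] Set $\sA=(\sC^{\Delta,\ba^t})^{(e)}$ on $X$ and $\sB=(\sC^{\Delta_W,\oba^t})^{(e)}$ on $W$. Then for all $d\geq0$, all $x\in W$ and all ideals $I\subseteq\cO_{X,x}$,
\begin{equation}
\label{EqRestrict}
\sA_d(I)\,\cO_{W,x}=\sB_d(I\cO_{W,x}).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Fix an admissible $e$, write $q=p^e$, and take a nonzero map $\phi$ of degree $e$ on $k(X)$. By Lemma \ref{LemDivisor},
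\[
M:=D_\phi-(q-1)\Delta\sim(1-q)(K_X+\Delta)
\]
is Cartier. Replacing $\phi$ by $\phi\cdot f$ adds $\Div f$ to $M$, so we may arrange that $M=0$ near $\eta$. Then the Cartier divisor $M|_W$ is defined, and $(\sC^\Delta_{ne})_\eta=\phi^n\cdot\cO_{X,\eta}$ by Corollary \ref{CorGenerator}. By (c), $\phi$ preserves $\bm_\eta$, so it induces a map $\overline\phi$ on $k(W)$. By (b) and Lemma \ref{LemBasic}(2), some positive power of $\overline\phi$ is nonzero, so $\overline\phi\neq0$. Define
\[
\Delta_W=\frac{D_{\overline\phi}-M|_W}{q-1}.
\]

Any other choice of $\phi$ has the form $\phi\cdot u$ with $u\in\cO_{X,\eta}^\times$, and this adds $\Div\overline u$ to both $D_{\overline\phi}$ and $M|_W$. Replacing $(e,\phi)$ by $(ne,\phi^n)$ multiplies each of $D_{\overline\phi}$, $M$ and $q-1$ by $1+q+\dots+q^{n-1}$. Since any two admissible integers have a common multiple, $\Delta_W$ depends on no choices. Property (1) follows from $D_{\overline\phi}\sim(1-q)K_W$.

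Let $f$ be an equation for $M$ at a point $x\in W$. It is a unit at $\eta$. The map $\psi=\phi\cdot f^{-1}$ induces $\overline\psi=\overline\phi\cdot\overline f^{\,-1}$ on $k(W)$, and near $x$ we have
\begin{equation}
\label{EqLocal}
D_\psi=(q-1)\Delta,\qquad D_{\overline\psi}=(q-1)\Delta_W.
\end{equation}
As $\Delta\geq0$, the map $\psi$ preserves $\cO_{X,x}$. So $\overline\psi$ preserves $\cO_{W,x}$, which means that $\Delta_W\geq0$ near $x$. Finally, apply Corollary \ref{CorGenerator} to $\psi$ and to $\overline\psi$. For $d=ne$, it shows that both sides of \eqref{EqRestrict} are the image of $\psi^n(\ba^{\lceil t(q^n-1)\rceil}I)$ in $\cO_{W,x}$. For other $d$, both sides are zero.
\end{proof}

By \eqref{EqLocal}, $\Delta_W$ is the divisor constructed in \cite[Theorem 5.2]{Sch09}. Taking $x=\eta$ in \eqref{EqRestrict} and using \eqref{EqField} for $k(W)$, we also find that
\begin{equation}
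\label{EqEta}
\sA_{ne}(\cO_{X,\eta})=\cO_{X,\eta}\qquad\text{for all }n\geq0.
\end{equation}

\begin{definition}\cite[Definition 6.1]{Sch09}
\label{DefAdjoint}
The \emph{adjoint test ideal} $\tau_b(X,\nsubseteq W;\Delta,\ba^t)$ is the smallest $\sA$-compatible ideal of $\cO_X$ that is trivial at $\eta$.
\end{definition}

By \eqref{EqEta} and Theorem \ref{ThmSmallest}, this ideal exists and equals $\tau_\eta(\sA)$. By \eqref{EqEta} and Proposition \ref{PropVeronese}, it is unchanged when $e$ is replaced by a multiple. So it is independent of the admissible integer $e$.

Schwede states the definition on a chart $\Spec R$ containing $\eta$, on which $(p^{e_0}-1)\Delta=D_\phi$ for a map $\phi$ of degree $e_0$. He takes the smallest ideal $J$ not vanishing on $W$ with $\phi^n(\ba^{\lceil t(p^{ne_0}-1)\rceil}J)\subseteq J$ for all $n$. By Corollary \ref{CorGenerator}, this is Definition \ref{DefAdjoint} for $\Spec R$ and $e=e_0$. The last assertion of Theorem \ref{ThmSmallest} therefore shows that our sheaf restricts to his ideal on every such chart.

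\begin{proof}[Proof of the Main Theorem]
Parts (i) and (ii) follow from Proposition \ref{PropDifferent}(1).

Let $x\in W$. An ideal of $\cO_{X,x}$ is the unit ideal exactly when its image in $\cO_{W,x}$ is. So \eqref{EqRestrict} and Lemma \ref{LemBasic}(2) give, for every ideal $I\subseteq\cO_{X,x}$,
\[
\sC^{\Delta,\ba^t}_+(I)=\cO_{X,x}
\iff
\sC^{\Delta_W,\oba^t}_+(I\cO_{W,x})=\cO_{W,x}.
\]
Taking $I=\cO_{X,x}$ proves (iii), since the $F$-pure locus is open. Taking $I=\bm_x$ and $\ba=\cO_X$ proves (v).

For (iv), it suffices by (v) to show that $(W,\Delta_W)$ is strongly $F$-regular if and only if it has no center other than $\eta$. If $x\neq\eta$ is a center, then any nonzero $c$ in the maximal ideal of $\cO_{W,x}$ violates strong $F$-regularity. Conversely, suppose that $\sC^{\Delta_W}_+(c\cO_{W,x})$ is a proper ideal for some $x$ and some $c\neq0$. This ideal is compatible, and it is nonzero by \eqref{EqField}. By Lemma \ref{LemBasic}(1), its minimal primes are centers other than $\eta$.

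For (vi), existence was shown above, and Proposition \ref{PropVeronese} on $W$ gives $\tau_b(W;\Delta_W,\oba^t)=\tau_\eta(\sB)$. By \eqref{EqRestrict}, the nonzero ideal $\tau_\eta(\sA)\cO_W$ is $\sB$-compatible, so it contains $\tau_\eta(\sB)$. By \eqref{EqRestrict} again, the preimage of $\tau_\eta(\sB)$ in $\cO_X$ is $\sA$-compatible. This preimage is trivial at $\eta$, so it contains $\tau_\eta(\sA)$. Hence $\tau_\eta(\sA)\cO_W=\tau_\eta(\sB)$.
\end{proof}

\section{Further remarks}

\begin{remark}
\label{RemTight}
In \cite[Definition 2.12]{Sch09} the big test ideal is defined by tight closure. The equivalence with Definition \ref{DefTriple} is \cite[Theorem 6.3]{Sch10}; compare \cite[Lemma 2.1]{HT04}. We deduce it from Theorem \ref{ThmSmallest}, so that no result on test elements is left implicit.

Let $Y=\Spec R$ and $\sC=\sC^{\Delta,\ba^t}$, and let $\tau$ be the smallest nonzero compatible ideal. Let $E$ be the direct sum of the injective hulls of the $R/\bm$, for $\bm$ maximal, and put $M_d=F^d_*R(\lceil(p^d-1)\Delta\rceil)$. By definition, $z\in E$ lies in the tight closure $0^*_E$ if there are $0\neq c\in R$ and $d_0$ such that $z\otimes ca=0$ in $E\otimes M_d$ for all $d\geq d_0$ and all $a\in\ba^{\lceil t(p^d-1)\rceil}$. We must show that $\Ann_R0^*_E=\tau$.

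Since $E$ is injective and $M_d$ is finite, the map
\[
E\otimes M_d\to\Hom_R(\Hom_R(M_d,R),E),\qquad z\otimes g\mapsto\bigl(\psi\mapsto\psi(g)z\bigr),
\]
is an isomorphism. So the condition on $z$ says that $z$ is killed by $\sum_{d\geq d_0}\sC_d(cR)$. This ideal is nonzero and compatible. It therefore contains $\tau$, and it equals $\tau$ when $c\in\tau$. Thus $0^*_E=\Ann_E\tau$. The annihilator of this module is $\tau$, because $E$ is an injective cogenerator.
\end{remark}

\begin{remark}
\label{RemLocal}
The finite type hypothesis was used only to obtain \eqref{EqDuality} on $X$ and on $W$. For any normal $F$-finite domain with a dualizing complex, $\sHom(F_*\cO,\omega)$ is again a canonical module, and so it differs from $F_*\omega$ by an invertible $F_*\cO$-module. Hence \eqref{EqDuality} holds for $d=1$, and by iteration for all $d$, over a local ring or on a small enough affine chart. The proof then applies without change.
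\end{remark}

\begin{remark}
The finiteness theorem of \cite[Theorem 5.8]{Sch09} and \cite{KM09} was not used above, and it follows from Lemma \ref{LemClosure}. Suppose that a Cartier algebra had infinitely many $F$-pure centers, and choose a closed set $Z$ minimal among those containing infinitely many of them. Then $Z$ is irreducible, and its generic point $\xi$ is $F$-pure by openness. By minimality, the $F$-pure centers in $Z\setminus\{\xi\}$ are dense in $Z$. This contradicts the lemma.
\end{remark}

\begin{thebibliography}{BMS08}

\bibitem[Aji26]{Aji26}
{\sc R.~Ajit}: \emph{Test ideals can be computed by boundaries}, with an appendix joint with D.~Apsley, arXiv:2610.38163.

\bibitem[Bli13]{Bli13}
{\sc M.~Blickle}: \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BB11]{BB11}
{\sc M.~Blickle and G.~B\"ockle}: \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

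\bibitem[BMS08]{BMS08}
{\sc M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith}: \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[BS13]{BS13}
{\sc M.~Blickle and K.~Schwede}: \emph{$p^{-1}$-linear maps in algebra and geometry}, Commutative algebra, Springer, New York, 2013, pp.~123--205.

\bibitem[HT04]{HT04}
{\sc N.~Hara and S.~Takagi}: \emph{On a generalization of test ideals}, Nagoya Math. J. \textbf{175} (2004), 59--74.

\bibitem[HW02]{HW02}
{\sc N.~Hara and K.-i. Watanabe}: \emph{F-regular and F-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[Har66]{Har66}
{\sc R.~Hartshorne}: \emph{Residues and duality}, Lecture Notes in Mathematics, vol.~20, Springer-Verlag, Berlin, 1966.

\bibitem[HH90]{HH90}
{\sc M.~Hochster and C.~Huneke}: \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

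\bibitem[Kaw98]{Kaw98}
{\sc Y.~Kawamata}: \emph{Subadjunction of log canonical divisors. II}, Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem[K+92]{K92}
{\sc J.~Koll\'ar et al.}: \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM09]{KM09}
{\sc S.~Kumar and V.~B. Mehta}: \emph{Finiteness of the number of compatibly split subvarieties}, Int. Math. Res. Not. (2009), arXiv:0901.2098.

\bibitem[MR85]{MR85}
{\sc V.~B. Mehta and A.~Ramanathan}: \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[Sch09]{Sch09}
{\sc K.~Schwede}: \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[Sch10]{Sch10}
{\sc K.~Schwede}: \emph{Centers of $F$-purity}, Math. Z. \textbf{265} (2010), 687--714.

\bibitem[Sch11]{Sch11}
{\sc K.~Schwede}: \emph{Test ideals in non-$\bQ$-Gorenstein rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5925--5941.

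\bibitem[Smo20]{Smo20}
{\sc D.~Smolkin}: \emph{A new subadditivity formula for test ideals}, J. Pure Appl. Algebra \textbf{224} (2020), arXiv:1805.08739.

\end{thebibliography}

\end{document}
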